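# On the critical rate in the functional contraction method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study processes in $\mathcal C[0,1]$ or $\mathcal D[0,1]$ that satisfy a linear distributional recurrence. The functional limit theorem of Neininger and Sulzbach for such processes assumes that the limit equation has a solution, and it needs a logarithmic rate of convergence of the coefficients. We show that the existence of the solution follows from the remaining conditions, and we determine the critical power of the logarithm. The result holds for every order $s>1$, allows limits with jumps and inexact matching of moments, and gives Wasserstein convergence of order $s$ in the uniform norm. At the critical power it fails.

## 1. Introduction

Let $B$ be $\mathcal C[0,1]$ or $\mathcal D[0,1]$. After scaling, the processes met in the analysis of recursive algorithms and random trees frequently obey a recurrence
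$$X_n\overset d=\sum_{r=1}^K A_r^{(n)}X^{(r)}_{I_r^{(n)}}+b^{(n)},\qquad n\ge n_0.\tag{1}$$
Here $K\ge2$ is fixed, the $A_r^{(n)}$ are random bounded linear operators on $B$, $b^{(n)}$ is a random element of $B$, and the $I_r^{(n)}$ are random indices in $\{0,\dots,n\}$. The sequences $(X_j^{(r)})_{j\ge0}$ are copies of $(X_j)_{j\ge0}$, independent of each other and of the coefficients and indices. If the coefficients tend to limits $A_r$ and $b$, one expects convergence to a fixed point of
$$T(\mu)=\mathcal L\Big(\sum_{r=1}^K A_rZ^{(r)}+b\Big),\tag{2}$$
where the $Z^{(r)}$ have law $\mu$ and are independent of each other and of $(A_1,\dots,A_K,b)$.

The contraction method, which goes back to Rösler [18, 19] and to Rachev and Rüschendorf [16], proves this by finding a metric in which $T$ contracts. For Zolotarev's metric $\zeta_s$ [21], the Lipschitz constant is at most $L=\sum_r\mathbf E\|A_r\|^s$. General theorems are due to Neininger and Rüschendorf [12] for $\mathbb R^d$, to Drmota, Janson and Neininger [7] for Hilbert spaces, and to Eickmeyer and Rüschendorf [8] for the $L_p$-topology. The uniform norm is harder, since $\zeta_s$-convergence then does not imply weak convergence [4].

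Neininger and Sulzbach [13, Theorem 22] treated $\mathcal C[0,1]$ and $\mathcal D[0,1]$. Write $s=m+\alpha$ with $m$ an integer and $0<\alpha\le1$. Their conditions (C1)–(C5) require mainly the following.

- The map $T$ has a fixed point, and its moments up to order $m$ equal those of every $X_n$, $n\ge n_0$.
- The coefficients converge at a rate $R(n)\downarrow0$ for which
$$L^*:=\limsup_{n\to\infty}\mathbf E\sum_{r=1}^K\|A_r^{(n)}\|^s\frac{R(I_r^{(n)})}{R(n)}<1.\tag{3}$$
- Up to convergent deterministic shifts, $X_n$ is with high probability piecewise linear, or piecewise constant, on intervals of length at least $r_n$.

They obtain weak convergence if
$$R(n)=o\big(\log^{-m}(1/r_n)\big).\tag{4}$$
The last step of their proof [13, Corollary 10] adapts a smoothing argument of Barbour [1]. It needs $s\le3$ and a limit with continuous paths.

In applications the fixed point has to be guessed or constructed separately, as done for quadtrees by Broutin, Neininger and Sulzbach [5]. For further constructions in $\mathcal D[0,1]$, see Knof and Rösler [11], Ragab and Rösler [17], and Sulzbach, Neininger and Drmota [20]. The more recent smoothing inequality of Barbour, Ross and Zheng [2] also starts from a given continuous limit, and it needs a tightness estimate as input.

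Our main result, Theorem 7, assumes no fixed point. Let $N_n$ bound the number of linear pieces of $X_n$; their lengths play no role. We show that the fixed point exists, and that $X_n$ converges to it, as soon as
$$R(n)=O(\log^{-\theta}N_n)\quad\text{for some positive }\ \theta>\kappa:=s-1+\log_KL^*.\tag{5}$$
Every $s>1$ is allowed, the limit may have jumps, and the moments need only converge. Theorem 9 shows that the conclusion fails for $\theta=\kappa$, even with $o$ in place of $O$. Among exponents that depend on $s$ alone, $s-1$ is the smallest that works. As in [13], the operators must converge in operator norm, so recurrences that call for a deformation of time are not covered.

The proof shows directly that $(X_n)$ is Cauchy in a Wasserstein metric. We compare $X_n$ and $X_{n'}$ on minima and maxima of many linear forms. This transfers the piecewise linear structure of one process to all later ones, one scale at a time. Each scale has an exceptional event, and the probabilities of these events need not be summable. The recurrence shows that each of them costs only a factor close to one. It follows that, given the first levels of the recursion, $X_n$ is close to a finite set small enough for the comparison to yield a coupling.

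Section 2 collects the tools. Section 3 contains the limit theorem and the counterexamples. Section 4 returns to the two applications of [13].

## 2. Metrics and approximation

Fix $s=m+\alpha>1$. We write $\|\cdot\|$ for the uniform norm and for operator norms, and $\|Y\|_p=(\mathbf E\|Y\|^p)^{1/p}$. On $\mathbb R^d$, $|\cdot|$ is the maximum norm. The sum of the absolute values of all partial derivatives of order $l$ is written $|D^lG|_1$.

The space $B$ carries the $\sigma$-algebra generated by the evaluations, which makes it a standard Borel space. As in [13], random operators act jointly measurably and the operator norms that occur are measurable. All laws in this section have a finite $s$th moment.

### 2.1. Definitions and basic properties

Every bounded linear form on $B$ can be written as
$$f(x)=\int x(t)\,\nu(dt)+\int x(t-)\,\nu'(dt),$$
where $\|f\|$ is the sum of the total variations of $\nu$ and $\nu'$. For $\mathcal C[0,1]$ this is the Riesz theorem with $\nu'=0$; for $\mathcal D[0,1]$ see [10, 15]. This has two consequences.

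First, let $\Delta_l(X,Y)$ be the supremum over $t_1,\dots,t_l$ of $|\mathbf E\prod_iX(t_i)-\mathbf E\prod_iY(t_i)|$. By Fubini's theorem, for $l\le m$,
$$\Big|\mathbf E\prod_{i=1}^lf_i(X)-\mathbf E\prod_{i=1}^lf_i(Y)\Big|\le\Delta_l(X,Y)\prod_{i=1}^l\|f_i\|.\tag{6}$$

Second, round $t$ up to a dyadic grid in the first integral and strictly down in the second. This shows that there is a countable set of forms of norm at most one whose pointwise sequential limits give all such forms. The suprema over forms below can be restricted to this set, and constants can be taken rational. These suprema are therefore measurable functions of the laws involved, and they can be approached by measurable choices.

For $\tau\le\infty$, let $\mathcal P_\tau$ be the set of linear maps $\pi:B\to\mathbb R^d$ with finite $d\le e^\tau$ and $|\pi x|\le\|x\|$. Let $\ell_p(X,Y)$ be the infimum of $\|X-Y\|_p$ over all couplings. Convergence in $\ell_p$ implies weak convergence, in the uniform topology on $\mathcal C[0,1]$ and in the Skorokhod topology on $\mathcal D[0,1]$.

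**Lemma 1.** *(a) $\ell_1(X,Y)=\sup|\mathbf Eg(\pi X)-\mathbf Eg(\pi Y)|$, the supremum being over $\pi\in\mathcal P_\infty$ and $1$-Lipschitz functions $g$.*

*(b) If $\sum_i\ell_1(Y_i,Y_{i+1})<\infty$, then $(Y_i)$ has an $\ell_1$-limit with values in $B$.*

*Proof.* The supremum $S$ in (a) is at most $\ell_1(X,Y)$. By the Kantorovich–Rubinstein theorem in $\mathbb R^d$, there is a coupling for which the expected maximal difference at the first $d$ rationals of $[0,1]$ is at most $S$. As laws on the square of $\mathbb R^{\mathbb Q\cap[0,1]}$, these couplings are tight. Any limit point is a coupling with $\mathbf E\|X-Y\|\le S$.

For (b), glue such couplings together. Then $\sum_i\mathbf E\|Y_i-Y_{i+1}\|<\infty$, and $B$ is complete in the uniform norm. ∎

We use a variant of $\zeta_s$ that stays finite when moments differ. Consider functions $G\in C^m(\mathbb R^d)$ with
$$|D^mG(z)-D^mG(z')|_1\le|z-z'|^\alpha.\tag{7}$$
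Call $G$ *reduced* if in addition its Taylor polynomial of degree $m$ at $0$ vanishes. Integration then gives
$$|D^lG(z)|_1\le|z|^{s-l},\qquad0\le l\le m.\tag{8}$$
Let $\bar\zeta_s(X,Y)$ be the supremum of $|\mathbf EG(\pi X)-\mathbf EG(\pi Y)|$ over $\pi\in\mathcal P_\infty$ and reduced $G$. It is finite by (8).

**Lemma 2.** *If $G$ satisfies (7), $\pi\in\mathcal P_\infty$, $z\in\mathbb R^d$ and $A$ is a bounded linear operator, then*
$$|\mathbf EG(z+\pi AX)-\mathbf EG(z+\pi AY)|\le\|A\|^s\bar\zeta_s(X,Y)+\sum_{l=1}^m|D^lG(z)|_1\|A\|^l\Delta_l(X,Y).$$

*Proof.* Let $A\ne0$. Then $\pi A/\|A\|\in\mathcal P_\infty$, and $y\mapsto\|A\|^{-s}G(z+\|A\|y)$ satisfies (7). Subtracting its Taylor polynomial leaves a reduced function. Apply (6) to the polynomial. ∎

### 2.2. Minima, maxima and quantization

Let $\mathcal H_\tau$ be the class of functions
$$\Phi(x)=\min_i\max_j\,(f_{ij}(x)+c_{ij}),$$
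with linear forms $\|f_{ij}\|\le1$, real constants $c_{ij}$, and at most $e^\tau$ pairs $(i,j)$. The range of $j$ may depend on $i$. Put
$$d_\tau(\mu,\mu')=\sup_{\Phi\in\mathcal H_\tau}\Big|\int\Phi\,d(\mu-\mu')\Big|.$$

Smoothing a maximum at logarithmic cost is classical [3, 6]. For the extension to min–max functions, see Peccati and Turchi [14].

**Lemma 3.** *For arrays $z=(z_{ij})$ with at most $e^\tau$ entries and $\beta>0$, there is a smooth function $G_\beta$ with*
$$\Big|G_\beta(z)-\min_i\max_jz_{ij}\Big|\le\frac\tau\beta,\qquad|D^lG_\beta|_1\le C\beta^{l-1}\quad(1\le l\le m+1),$$
*where $C$ depends only on $s$. In particular, $G_\beta/(2C\beta^{s-1})$ satisfies (7).*

*Proof.* Let $\Sigma_i=\sum_je^{z_{ij}}$, $G=-\log\sum_i\Sigma_i^{-1}$ and $G_\beta(z)=G(\beta z)/\beta$. The first bound is immediate. With $q_{ij}=e^{z_{ij}}/\Sigma_i$ and $p_i=e^G/\Sigma_i$, we have $\partial_{ij}G=p_iq_{ij}$ and
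$$\partial_{i'j'}\log q_{ij}=\delta_{ii'}\delta_{jj'}-\delta_{ii'}q_{i'j'},\qquad\partial_{i'j'}\log p_i=p_{i'}q_{i'j'}-\delta_{ii'}q_{i'j'}.$$
Each of the four terms on the right is a probability vector in $(i',j')$. By induction, $D^lG$ is a signed sum of a number of arrays depending only on $l$, each of which is a product of $p$'s, $q$'s and Kronecker symbols with entries summing to one. This gives the derivative bounds. The last claim follows from $\min(1,\beta h)\le(\beta h)^\alpha$. ∎

For $p\in\{1,s\}$ we define a quantization error (compare [9]) by
$$\mathcal E_p(\mu;\tau,M)=\sup_{\pi\in\mathcal P_\tau}\ \inf_{\Gamma\subset\mathbb R^d,\ 1\le\#\Gamma\le M}\Big(\int\operatorname{dist}(\pi x,\Gamma)^p\,\mu(dx)\Big)^{1/p}.$$

**Lemma 4.** *If $e^\tau\ge16M^3$, $\pi\in\mathcal P_\infty$ and $g$ is $1$-Lipschitz, then*
$$\Big|\int g\circ\pi\,d(\mu-\mu')\Big|\le d_\tau(\mu,\mu')+2\mathcal E_1(\mu;\infty,M)+2\mathcal E_1(\mu';\infty,M).$$

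*Proof.* Let $\Gamma$ be the union of nearly optimal sets for $\mu$ and $\mu'$. Choose a nonempty set $H$ of at most $(2M)^2$ coordinates on which all distances between points of $\Gamma$ are attained. The function
$$\tilde g(z)=\min_{y\in\Gamma}\Big(g(y)+\max_{i\in H}|z_i-y_i|\Big)$$
is $1$-Lipschitz and equals $g$ on $\Gamma$. Hence $|g-\tilde g|\le2\operatorname{dist}(\cdot,\Gamma)$. Moreover $\tilde g\circ\pi\in\mathcal H_\tau$. ∎

### 2.3. Sums of independent terms

Estimates like the next one are standard for weighted branching processes; compare [19]. The constant in front of the $s$th moments is the important feature. For nonnegative vectors $w,u,v\in\mathbb R^K$, let
$$\Psi(w,u,v)=\sum_rw_r^sv_r^s+sK^{s-1}\sum_{r\ne r'}w_r^{s-1}w_{r'}v_r^{s-1}u_{r'}.$$

**Lemma 5.** *(a) If $Z_1,\dots,Z_K\ge0$ are independent with $\mathbf EZ_r\le u_r$ and $\|Z_r\|_s\le v_r$, then $\mathbf E(\sum_rw_rZ_r)^s\le\Psi(w,u,v)$.*

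*(b) Let $w,u,v$ be random, with $\mathbf E\sum_rw_r^s\le\lambda\le1$. Suppose that, given a $\sigma$-algebra for which $w$ is measurable, the pairs $(u_r,v_r)$ are independent, and $u_r$ and $v_r^s$ have conditional means at most $\bar u$ and $\bar v^s$. Then*
$$(\mathbf E\Psi(w,u,v))^{1/s}\le\lambda^{1/s}\bar v+K^{s+1}\bar u.$$

*Proof.* If $z_1$ is the largest of $z_1,\dots,z_K\ge0$, then $(\sum_rz_r)^s\le z_1^s+s(Kz_1)^{s-1}\sum_{r>1}z_r$. Independence and Jensen's inequality give (a). In (b), Hölder's inequality gives $\mathbf E[w_r^{s-1}w_{r'}]\le\lambda$. Hence
$$\mathbf E\Psi\le\lambda(\bar v^s+sK^{s+1}\bar v^{s-1}\bar u)\le\lambda(\bar v+K^{s+1}\bar u)^s.\qquad∎$$

A *knot* of $x\in B$ is a point of $(0,1)$ that has no neighbourhood on which $x$ is affine. A *grid* is a finite subset of $[0,1]$ containing $0$ and $1$. Its *cells* are the open intervals between consecutive points.

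Given a grid, let $\pi_0x$ list the values of $x$ at the grid points and, if $B=\mathcal D[0,1]$, also the left limits. Let $\iota z$ be the function that has the data $z$ and is affine on each cell. Put $\Pi=\iota\pi_0$. All three maps have norm one.

**Lemma 6.** *Let $Z_1,\dots,Z_q$ be independent and symmetric in $B$, with sum $Z$. Let $N\in\mathbb N$ and $\eta>0$. There is a grid with at most $(8Nq)^2/\eta+2$ points, depending measurably on the laws of the $Z_i$, such that*
$$\mathbf P\Big(\|Z-\Pi Z\|>2\max_i\|Z_i\|\Big)\le\eta+4\,\mathbf P(Z\text{ has more than }2N\text{ knots}).$$

*Proof.* Condition on the $Z_i$ and attach independent random signs $\epsilon_i$. A knot of some $Z_i$ is a knot of $\sum_j\epsilon_jZ_j$ with probability at least $1/2$, as one sees by flipping $\epsilon_i$. Suppose that the $Z_i$ together have at least $8N$ distinct knots, and fix $8N$ of them. The number $Y$ of these that are knots of the signed sum satisfies
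$$4N\le\mathbf EY\le2N+8N\,\mathbf P(Y>2N).$$
So $\mathbf P(Y>2N)\ge1/4$. By symmetry, the probability that the $Z_i$ together have at least $8N$ knots is at most $4\,\mathbf P(Z\text{ has more than }2N\text{ knots})$.

Let $\nu(I)$ be the expected total number of knots in $I$ of those $Z_i$ that have fewer than $8N$ knots. The mass of $\nu$ is at most $H=8Nq$. Take as grid $0$, $1$ and the quantiles of $\nu$ at the positive multiples of $\eta/H$. Every cell then has mass at most $\eta/H$. By independence, the probability that two different such $Z_i$ have a knot in the same cell is at most $\sum_I\nu(I)^2\le\eta$.

Outside these two events, at most one of the functions $Z_i-\Pi Z_i$ is nonzero on any cell. All of them vanish on the grid. ∎

## 3. The contraction method

Let $(X_n)$ satisfy (1), where $X_n$, $A_r^{(n)}$ and $b^{(n)}$ have finite $s$th moments. Let $R(n)$ be positive and nonincreasing with limit zero. We use the following conditions.

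**(H1)** There are $A_1,\dots,A_K,b$, defined on the same probability space as the coefficients, with
$$\|b^{(n)}-b\|_s+\sum_r\|A_r^{(n)}-A_r\|_s=O(R(n)).$$
Moreover $\mathbf E\big[\mathbf 1_{\{I_r^{(n)}=n\}}\|A_r^{(n)}\|^s\big]\to0$ for each $r$.

**(H2)** Condition (3) holds.

**(H3)** For $1\le l\le m$ there is a bounded function $\phi_l$ on $[0,1]^l$ such that
$$\Delta_l(n):=\sup_{t_1,\dots,t_l}\big|\mathbf E[X_n(t_1)\cdots X_n(t_l)]-\phi_l(t_1,\dots,t_l)\big|$$
satisfies
$$\Delta_l(n)+\sum_r\big\|\,\|A_r^{(n)}\|^l\Delta_l(I_r^{(n)})\big\|_{s/l}=O(R(n)).$$

**(H4)** There are deterministic $h_n\in B$ and integers $N_n\ge2$ with
$$\mathbf P(X_n-h_n\text{ has more than }N_n\text{ knots})\to0.$$

Conditions (C1)–(C5) of [13] imply (H1)–(H4) with $N_n=\lceil1/r_n\rceil+1$. Indeed, under (C3) we have $\Delta_l(n)=0$ for $n\ge n_0$. The sum in (H3) is then controlled by the terms $\|\mathbf 1_{\{I_r^{(n)}\le n_0\}}A_r^{(n)}\|_s$, which are $O(R(n))$ by (C4). For $s\le3$, condition (H3) concerns only means and covariances.

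**Theorem 7.** *Let $s>1$ and assume (H1)–(H4). Put $\kappa=s-1+\log_KL^*$, and suppose that $R(n)=O(\log^{-\theta}N_n)$ for some $\theta>\max(\kappa,0)$. Then $T$ has a fixed point $\mathcal L(X)$ on $B$ with $\|X\|_s<\infty$, and*
$$\ell_s(X_n,X)\to0.$$
*In particular, $X_n\to X$ in distribution and $\mathbf E\|X_n\|^s\to\mathbf E\|X\|^s$. The law of $X$ is the only fixed point with finite $s$th moment and mixed moments $\phi_1,\dots,\phi_m$.*

Since $\kappa<s-1\le m$, we obtain the following.

**Corollary 8.** *Under (H1)–(H4), the condition $R(n)=O(\log^{1-s}N_n)$ suffices. In particular, Theorem 7 applies under (C1)–(C5) and (4). It still applies if (C3) is replaced by the assumption that the $X_n$, $n\ge n_0$, have finite $s$th moments and common mixed moments up to order $m$.*

If $s\le1$ or $\kappa<0$, the map $T$ contracts in $\ell_s$ itself, which is the classical situation. In all other cases the exponent in Theorem 7 is optimal.

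**Theorem 9.** *Let $s>1$, $K\ge2$, $K^{1-s}\le\lambda<1$ and $\kappa=s-1+\log_K\lambda$. In each of the following cases there is a recurrence (1) in $\mathcal C[0,1]$ with $L^*=\lambda$ for which $T$ has a fixed point, but $X_n$ does not converge in distribution.*

*(a) (H1)–(H4) hold and $R(n)=o(\log^{-\kappa}N_n)$. If $s\le2$, then also (C1)–(C5) hold, with $R(n)=o(\log^{-\kappa}(1/r_n))$.*

*(b) For a prescribed $\theta\in[0,\kappa)$, (C1)–(C5) hold and $R(n)=o(\log^{-\theta}(1/r_n))$.*

Letting $\lambda\uparrow1$ in (b) shows that $s-1$ in Corollary 8 cannot be lowered, even under the original conditions of [13]. We do not decide the boundary case $\theta=\kappa$ under those stronger conditions when $s>2$.

### 3.1. Preparations

If $L=0$, then $\|A_r^{(n)}\|_s\to0$. By (1), $\|X_n\|_s$ is bounded and $\ell_s(X_n,b)\to0$, which proves Theorem 7. So assume $L>0$.

We fix the parameters in the following order.

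1. Lower $\theta$ slightly, keeping $\theta>\max(\kappa,0)$, so that $\log N_n=o(R(n)^{-1/\theta})$.
2. Choose $\lambda\in(L^*,1)$ with $\kappa_0:=s-1+\log_K\lambda\in(0,\theta)$, and $\chi>1$ with $c:=(\theta-\chi\kappa_0)/s>0$.
3. Choose $\rho$ with $\max(\lambda^{1/s},K^{-c})<\rho<1$. Put $\varepsilon=\frac16\log_K(1/\rho)$ and $C_1=K^{s+1}/(\rho-\lambda^{1/s})$.
4. Choose $\delta\in(0,1)$ with
$$3C_1\delta^{1-1/s}\le1-\chi^{-\varepsilon}.\tag{9}$$
5. Increase $n_0$ so that, for $n\ge n_0$, the probability in (H4) is at most $\eta:=\delta/11$ and the expectation in (3) is at most $\lambda$.

For $n<n_0$ we set $A_r^{(n)}=0$ and $I_r^{(n)}=0$, and let $b^{(n)}$ have the law of $X_n$. Then (1) and the $O(R(n))$ bounds in (H1) and (H3) hold for all $n\ge0$. Since $R$ is monotone, we also have, for all $n$,
$$\mathbf E\sum_r\|A_r^{(n)}\|^sR(I_r^{(n)})\le\lambda R(n),\qquad\mathbf E\sum_r\|A_r^{(n)}\|^s\le\lambda.\tag{10}$$
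Constants $C$ may depend on the recurrence and on the parameters just chosen, but on nothing else.

By (10), $\lambda R(n)\ge R(n-1)\,\mathbf E\sum_r\mathbf 1_{\{I_r^{(n)}<n\}}\|A_r^{(n)}\|^s$. The expectation tends to $L>0$, so $R(n-1)\le CR(n)$. For large $\tau$, let $n(\tau)$ be the largest $n$ with $R(n)\ge\tau^{-\theta}$. Then
$$R(n(\tau))\le C\tau^{-\theta},\qquad\max_{n\le n(\tau)}\log N_n=o(\tau).\tag{11}$$

Put $a_n=1+\max_{i\le n}\|X_i\|_s$. Apply Lemma 5 to (1) and rearrange. As $C_1\ge K^{s+1}/(1-\lambda^{1/s})$, this gives
$$a_n\le C_1\max_{i\le n}\mathbf E\|X_i\|+C.\tag{12}$$

Next we iterate the recurrence. Let $\xi$ be the family of all coefficients and indices, for all $n$, including the limits. Attach independent copies $\xi_v$ to the finite words $v$ over $\{1,\dots,K\}$, and let $\mathcal F_k=\sigma(\xi_v:|v|<k)$. Starting from $n_\emptyset=n$ and $A_{n,\emptyset}=\mathrm{id}$, define
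$$n_{vr}=I_{v,r}^{(n_v)},\qquad A_{n,vr}=A_{n,v}A_{v,r}^{(n_v)}.$$
With further independent copies $(X_j^{(v)})_j$ of $(X_j)_j$,
$$X_n\overset d=\sum_{|v|<k}A_{n,v}b_v^{(n_v)}+\sum_{|v|=k}A_{n,v}X^{(v)}_{n_v}.\tag{13}$$
Let $\mu_{n,k}$ be the conditional law of the right-hand side given $\mathcal F_k$. By (1), $(\mu_{n,k})_k$ is a measure-valued martingale starting at $\mathcal L(X_n)$.

### 3.2. Comparing two members of the sequence

Part (a) of the next proposition follows the contraction argument of [13, Proposition 19 and Corollary 21], with a second member of the sequence in place of the fixed point. Part (b) produces the exponent $\kappa$.

**Proposition 10.** *Let $n,n'\le n^*$, $a=a_{n^*}$ and $\bar R=R(n)+R(n')$. Then:*

*(a) $\bar\zeta_s(X_n,X_{n'})\le Ca^s\bar R$.*

*(b) If $K^k\le\tau$, then $\mathbf E\,d_\tau(\mu_{n,k},\mu_{n',k})\le Ca(\tau^{\kappa_0}\bar R)^{1/s}$.*

*Proof.* Let $\tilde A_r$ be whichever of $A_r^{(n)}$ and $A_r^{(n')}$ has the smaller norm. By (10),
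$$\mathbf E\sum_r\|\tilde A_r\|^s\big(R(I_r^{(n)})+R(I_r^{(n')})\big)\le\lambda\bar R.\tag{14}$$
In the recurrences for $n$ and for $n'$, replace the operators by $\tilde A_r$ and the additive term by $b$, keeping the indices. By (H1), each right-hand side changes by at most $Ca\bar R$ in $L_s$.

(a) Let $G$ be reduced and $\pi\in\mathcal P_\infty$. By (8) and Hölder's inequality, the replacement changes the expectation of $G\circ\pi$ by at most $Ca^s\bar R$.

Now exchange $I_r^{(n)}$ for $I_r^{(n')}$, one $r$ at a time. At each step apply Lemma 2, conditionally on $\xi$ and on the sum $W$ of the other terms. We have $\|W\|_s\le Ca$. By (8), Hölder's inequality and (H3), the moment term of order $l$ contributes at most
$$\mathbf E\Big[\|W\|^{s-l}\|\tilde A_r\|^l\big(\Delta_l(I_r^{(n)})+\Delta_l(I_r^{(n')})\big)\Big]\le Ca^s\bar R.$$
Let $D$ be the maximum of $\bar\zeta_s(X_i,X_{i'})/(R(i)+R(i'))$ over $i,i'\le n^*$. By (14), the remaining terms contribute at most $\lambda D\bar R$. Hence $D\le\lambda D+Ca^s$, which proves (a).

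(b) By the martingale property and the convexity of $d_\tau$, we may assume $K^k\le\tau<K^{k+1}$. Put $\omega=(\tau^{\kappa_0}\bar R)^{1/s}$.

At every node $v$, make the choice of operators above for the pair $(n_v,n'_v)$. Let $\tilde A_v$ be the product of the chosen operators along the path to $v$, and $w_v$ the product of their norms. Put $R_v=R(n_v)+R(n'_v)$. Iterating (14) gives
$$\mathbf E\sum_{|v|=i}w_v^sR_v\le\lambda^i\bar R.$$

Carry out the replacement in (13) level by level, starting at the root. Given $\mathcal F_{|v|}$, the expected change caused at $v$ is at most $Caw_vR_v$, and $R_v\le CR_v^{1/s}$. By Hölder's inequality, the total expected change in norm is at most
$$Ca\sum_{i<k}K^{i(1-1/s)}(\lambda^i\bar R)^{1/s}=Ca\sum_{i<k}(K^{i\kappa_0}\bar R)^{1/s}\le Ca\omega.$$
The members of $\mathcal H_\tau$ are $1$-Lipschitz. It therefore remains to compare
$$S+\sum_{|v|=k}\tilde A_vX^{(v)}_{n_v}\qquad\text{and}\qquad S+\sum_{|v|=k}\tilde A_vX^{(v)}_{n'_v}$$
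given $\mathcal F_k$, where $S$ is $\mathcal F_k$-measurable.

Smooth the test function by Lemma 3, and exchange the summands one at a time by Lemma 2. By (a) and (H3), the $d_\tau$-distance of the two conditional laws is at most
$$\frac{2\tau}\beta+C\sum_{|v|=k}\Big(\beta^{s-1}a^sw_v^sR_v+\sum_{l=1}^m\beta^{l-1}w_v^lR_v\Big).\tag{15}$$
We have $\lambda^k\bar R\le C\tau^{1-s}\omega^s$. Using $R_v\le CR_v^{l/s}$ and Hölder's inequality,
$$\mathbf E\sum_{|v|=k}w_v^lR_v\le C\tau^{1-l/s}(\lambda^k\bar R)^{l/s}\le C\tau^{1-l}\omega^l.$$
With $\beta=\tau/(a\omega)$ and $a\ge1$, the expectation of (15) is at most $Ca\omega$. ∎

By (11) and the choice of $\rho$, it follows for large $\tau$ that
$$\mathbf E\,d_{2\tau^\chi}(\mu_{n,k},\mu_{n(\tau),k})\le Ca_n\tau^{-c}\le Ca_n\rho^k\qquad(n\ge n(\tau),\ K^k\le\tau).\tag{16}$$

In the next two statements, $Y$ and $Y'$ are conditionally independent with law $\mu_{n,k}$ given $\mathcal F_k$.

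**Lemma 11.** *There is a constant $C_2$ with the following property. For all large $\tau$, all $n$ and $1\le k\le\log_K\tau$, there is an $\mathcal F_k$-measurable grid with $\pi_0\in\mathcal P_\tau$ such that, with $t=C_2a_n\rho^k$:*

*(a) if $n\le n(\tau)$, then $\mathbf P(\|(\mathrm{id}-\Pi)(Y-Y')\|>t)\le\delta$;*

*(b) for every $n$ and every $\mathcal F_k$-measurable $\pi\in\mathcal P_{\tau^\chi}$, we have $\mathbf P(|\pi(\mathrm{id}-\Pi)(Y-Y')|>t)\le\delta$.*

*Proof.* If $n<n_0$, then $Y=Y'$. Let $n_0\le n\le n(\tau)$. By (13), $Y-Y'$ is a sum of $K^k$ conditionally independent symmetric terms $Z_v$ with $\mathbf E\sum_v\|Z_v\|^s\le\lambda^k(2a_n)^s$. The shift $h_n$ cancels in $Y-Y'$, so $Y-Y'$ has more than $2N_n$ knots with probability at most $2\eta$.

Apply Lemma 6 given $\mathcal F_k$. By (11), $\pi_0\in\mathcal P_\tau$ for large $\tau$. With Markov's inequality for $\max_v\|Z_v\|$, we get
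$$\mathbf P\big(\|(\mathrm{id}-\Pi)(Y-Y')\|>4\eta^{-1/s}a_n\rho^k\big)\le10\eta.\tag{17}$$
This proves both claims for $n\le n(\tau)$.

For $n>n(\tau)$, use the grid that belongs to $n(\tau)$, and let
$$F(x,x')=\min\big(t,|\pi(\mathrm{id}-\Pi)(x-x')|\big).$$
In each variable, $F/2$ lies in $\mathcal H_{2\tau^\chi}$. Replace the two laws by $\mu_{n(\tau),k}$, one after the other. By (16) and (17),
$$\mathbf EF(Y,Y')\le10\eta t+Ca_n\rho^k.$$
For large $C_2$ this is at most $11\eta t=\delta t$, and (b) follows. ∎

### 3.3. Construction of the limit

We first show that the moments grow very slowly.

**Proposition 12.** *For large $\sigma$, $a_{n(\sigma)}\le C(\log\sigma)^\varepsilon$.*

*Proof.* Fix $k\ge1$, to be specified below, and let $g(\tau)=\max_{n\le n(\tau)}\mathbf E\|Y-Y'\|$. By (H3), the functions $\mathbf EX_i$ are uniformly bounded. By (13), the mean function of $\mu_{n,k}$ therefore has expected norm bounded in $n$. Jensen's inequality and (12) give
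$$a:=a_{n(\tau^\chi)}\le C_1g(\tau^\chi)+C(k).$$

Let $n\le n(\tau^\chi)$. Apply Lemma 11(a) at scale $\tau^\chi$, and use Hölder's inequality on the exceptional event:
$$\mathbf E\|Y-Y'\|\le\mathbf E|\pi_0(Y-Y')|+C_2a\rho^k+2a\delta^{1-1/s}.$$
The first term is at most $g(\tau)+Ca\rho^k$. This is trivial for $n\le n(\tau)$. Otherwise it follows from (16), applied in each of the two variables.

Choose $k$ with $(C+C_2)\rho^k\le\delta^{1-1/s}$. Then $g(\tau^\chi)\le g(\tau)+3\delta^{1-1/s}a$. By (9),
$$g(\tau^\chi)\le\chi^\varepsilon(g(\tau)+C)$$
for all large $\tau$. Iteration and the monotonicity of $g$ give the claim. ∎

**Proposition 13.** *For large $\sigma$ and $n(\sqrt\sigma)\le n,n'\le n(\sigma)$,*
$$\ell_1(X_n,X_{n'})\le C(\log\sigma)^{-\varepsilon}.$$

*Proof.* Put $a=a_{n(\sigma)}$ and $\tau_0=\sqrt{\log\sigma}$. Let $\tau_j=\tau_0^{\chi^j}$ for $j\le J$, where $J$ is minimal with $\tau_J\ge\sigma$, and let $\tau_{J+1}=\infty$. Then $\chi^J\le\chi\log\sigma$. We use the depths $0\le k\le k^*:=\lfloor\log_K\tau_0\rfloor$ and the cardinalities
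$$M_{k,j}=M^{(j+1)(2K)^k},\qquad M=\lceil\exp(e^{2\tau_0})\rceil.$$
They satisfy $2M_{k,j}\le M_{k,j+1}$ and $(3M_{k,j})^K\le M_{k+1,j}$. With maxima over all $i\le n(\sigma)$, define
$$u_{k,j}=\max_i\mathbf E\,\mathcal E_1(\mu_{i,k};\tau_j,2M_{k,j}),\qquad v_{k,j}=\max_i\big\|\mathcal E_s(\mu_{i,k};\tau_j,M_{k,j})\big\|_s,$$
and
$$U_j=\max_{k\le k^*}\rho^{-k}u_{k,j},\qquad V_j=\max_{k\le k^*}\rho^{-k}v_{k,j}.$$
Taking $\Gamma=\{0\}$ shows that $u_{k,j},v_{k,j}\le a$.

*Step 1: the coarsest scale.* Let $H=\lceil e^{\tau_0}\rceil$ and $d\le e^{\tau_0}$. The set $\Gamma=(a/H)\{-H^2,\dots,H^2\}^d$ has at most $M$ points, and
$$\operatorname{dist}(\pi x,\Gamma)\le a/H+\|x\|\mathbf 1_{\{\|x\|>Ha\}}.$$
Hence $u_{k,0}\le a(H^{-1}+H^{1-s})$. Since $\rho^{k^*}\ge\tau_0^{-6\varepsilon}$, we get $U_0\le a$ for large $\sigma$.

*Step 2: increasing the depth.* The law $\mu_{i,k+1}$ is the image of a product $\bigotimes_r\mu_r$ under
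$$(x_r)_r\mapsto\sum_rA_r^{(i)}x_r+b^{(i)}.$$
Here $\mu_r$ is the copy of $\mu_{\cdot,k}$ built from the $r$th subtree, taken at the index $I_r^{(i)}$. Put
$$w_r=\|A_r^{(i)}\|,\qquad u_r=\mathcal E_1(\mu_r;\tau_j,2M_{k,j}),\qquad v_r=\mathcal E_s(\mu_r;\tau_j,M_{k,j}).$$

Fix all coefficients and a map $\pi\in\mathcal P_{\tau_j}$. If $w_r>0$, then $\pi A_r^{(i)}/w_r\in\mathcal P_{\tau_j}$. For this map and the law $\mu_r$, let $\Gamma_r$ be the union of a nearly optimal set for $u_r$ and one for $v_r$. If $w_r=0$, let $\Gamma_r=\{0\}$. The set $\sum_rw_r\Gamma_r+\pi b^{(i)}$ has at most $M_{k+1,j}$ points. Lemma 5(a) now gives
$$\mathcal E_s(\mu_{i,k+1};\tau_j,M_{k+1,j})^s\le\Psi(w,u,v).$$
The pairs $(u_r,v_r)$ are independent given $\mathcal F_1$. By Lemma 5(b),
$$v_{k+1,j}\le\lambda^{1/s}v_{k,j}+K^{s+1}u_{k,j}.$$
If the maximum defining $V_j$ is attained at some $k\ge1$, this gives $V_j\le C_1U_j$. In all cases,
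$$V_j\le a+C_1U_j.\tag{18}$$

*Step 3: refining the scale.* Let $k\ge1$, $j\le J$ and $\mu=\mu_{i,k}$. Choose an $\mathcal F_k$-measurable $\pi\in\mathcal P_{\tau_{j+1}}$ that nearly attains the supremum in $\mathcal E_1(\mu;\tau_{j+1},2M_{k,j+1})$. Take the grid of Lemma 11 at scale $\tau_j$. Put $t=C_2a\rho^k$ and
$$\mathcal B=\{(x,x'):|\pi(\mathrm{id}-\Pi)(x-x')|>t\},\qquad p=(\mu\otimes\mu)(\mathcal B).$$
Then $\mathbf Ep\le\delta$, by Lemma 11(b) if $j<J$ and by Lemma 11(a) if $j=J$.

Fix the coefficients. Let $\Gamma_0$ be a nearly $L_1(\mu)$-optimal set of at most $2M_{k,j}$ points for $\pi_0$. Let $\Gamma_1$ be a nearly $L_s(\mu)$-optimal set of at most $M_{k,j+1}$ points for $\pi$. For each $x'$, the set
$$\Gamma(x')=\big(\pi\iota\Gamma_0+\pi(\mathrm{id}-\Pi)x'\big)\cup\Gamma_1$$
has at most $2M_{k,j+1}$ points. Since $\pi\iota$ has norm at most one,
$$\operatorname{dist}(\pi x,\Gamma(x'))\le\operatorname{dist}(\pi_0x,\Gamma_0)+t+\mathbf 1_{\mathcal B}(x,x')\operatorname{dist}(\pi x,\Gamma_1).$$
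Integrate against $\mu\otimes\mu$ and use Hölder's inequality. Up to an arbitrarily small error,
$$\mathcal E_1(\mu;\tau_{j+1},2M_{k,j+1})\le\mathcal E_1(\mu;\tau_j,2M_{k,j})+t+p^{1-1/s}\mathcal E_s(\mu;\tau_{j+1},M_{k,j+1}).$$
Taking expectations and using Hölder's inequality again,
$$u_{k,j+1}\le u_{k,j}+C_2a\rho^k+\delta^{1-1/s}v_{k,j+1}.$$
Together with $u_{0,j+1}\le a$, (18) and (9), this yields $U_{j+1}\le\chi^\varepsilon(U_j+Ca)$.

*Step 4: conclusion.* Steps 1 and 3 give $U_{J+1}\le Ca(\log\sigma)^\varepsilon$. Also $\rho^{k^*}\le C(\log\sigma)^{-3\varepsilon}$. By Proposition 12,
$$u_{k^*,J+1}\le C(\log\sigma)^{-\varepsilon}.$$
Let $\tau=\log(128M_{k^*,J+1}^3)$. Then
$$K^{k^*}\le\tau\le C(J+2)\tau_0^2e^{2\tau_0}=\sigma^{o(1)}.$$
Apply Lemma 4 to $\mu_{n,k^*}$ and $\mu_{n',k^*}$, and take expectations. By Lemma 1(a), Proposition 10(b) and (11),
$$\ell_1(X_n,X_{n'})\le Ca\big(\tau^{\kappa_0}\sigma^{-\theta/2}\big)^{1/s}+4u_{k^*,J+1}\le C(\log\sigma)^{-\varepsilon}.\qquad∎$$

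*Proof of Theorem 7.* Use Proposition 13 with $\sigma=\exp(2^i)$, $i\to\infty$. The bounds are summable in $i$. By Lemma 1(b), there is an $X$ in $B$ with $\ell_1(X_n,X)\to0$. By (12), $\sup_n\|X_n\|_s<\infty$. Hence $\|X\|_s<\infty$.

Choose couplings $(X_i,\hat X_i)$, with $\hat X_i$ distributed as $X$, such that $Z_i=\|X_i-\hat X_i\|$ satisfies $\mathbf EZ_i\to0$. The $\|Z_i\|_s$ are bounded. Using independent copies of these couplings, couple the right-hand side of (1) with
$$\sum_rA_r\hat X^{(r)}_{I_r^{(n)}}+b,$$
which has law $T(\mathcal L(X))$. The distance $Z_n'$ between the two is at most $\sum_r\|A_r^{(n)}\|Z^{(r)}_{I_r^{(n)}}$ plus a term that tends to zero in $L_s$.

By (10), $\|\mathbf 1_{\{I_r^{(n)}\le i\}}A_r^{(n)}\|_s\to0$ for every fixed $i$. Thus $\mathbf EZ_n'\to0$, and by Lemma 5,
$$\limsup_n\|Z_n'\|_s\le\lambda^{1/s}\limsup_n\|Z_n\|_s.$$
The first relation shows that $T(\mathcal L(X))=\mathcal L(X)$. The construction can therefore be repeated, and the second relation gives $\ell_s(X_n,X)\to0$. In particular, $X$ has the mixed moments $\phi_l$.

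Let $\mathcal L(X')$ be another fixed point with these moments and $\|X'\|_s<\infty$. Lemma 2 gives $\bar\zeta_s(X,X')\le L\bar\zeta_s(X,X')$, so $\bar\zeta_s(X,X')=0$. Testing with sines and cosines minus their Taylor polynomials shows that the finite-dimensional distributions agree. ∎

### 3.4. Optimality of the exponent

Both examples build on the standard isometric embedding of $\ell_1^n$ into $\ell_\infty^{2^n}$. They use a sequence of finite sets, called layers. We enumerate their elements consecutively and place the $j$th element at time $1/j$.

A finitely supported vector is identified with the continuous function that has these values, is affine in between, and vanishes at $0$. If the support lies among the first $N$ elements, this function is piecewise linear on intervals of length at least $(N+1)^{-2}$.

The operators below are multiples of maps that copy each coordinate to finitely many places and fill the other places with zero. Filling those places, and time $0$, with $x(0)$ instead extends such a map to an operator of norm one on $\mathcal C[0,1]$. In both examples, $I_r^{(n)}=n-1$ and the coefficients do not depend on $n$.

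*Proof of Theorem 9(a).* Fix an integer $d\ge K^s$. Let $\Lambda_0$ have two elements, and put $\Lambda_{i+1}=\Lambda_i^K\times\{1,\dots,d\}$. With $U$ uniform on $\{1,\dots,d\}$, define
$$(A_rx)(e_1,\dots,e_K,l)=K^{-1}x(e_r)\mathbf 1_{\{l=U\}},$$
and let $A_rx$ vanish on $\Lambda_0$. Let $b=0$, so that $\delta_0$ is a fixed point. Let $X_0=(\epsilon,-\epsilon)$ on $\Lambda_0$, where $\epsilon$ is a random sign.

By induction, $X_n$ is supported on $\Lambda_n$, and
$$\mathbf EX_n=0,\qquad\max_tX_n(t)=\|X_n\|=1,\qquad\sup_t\mathbf E|X_n(t)|\le d^{-n}.$$
So the finite-dimensional distributions tend to zero, but $X_n$ does not converge in distribution.

Take $R(n)=K^{-\kappa n}/(n+1)$. Then $L^*=K^{1-s+\kappa}=\lambda$. Condition (H3) holds with $\phi_l=0$, because $\Delta_l(n)\le d^{-n}$. Finally, $\log\#\Lambda_n=O(K^n)$, so we may take $\log N_n$ and $\log(1/r_n)$ of order $K^n$. This gives the stated rates. For $s\le2$, (C3) asks only for equal means and therefore holds. ∎

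*Proof of Theorem 9(b).* Choose $\theta_1\in(\theta,\kappa)$, and put $R(n)=K^{-\theta_1n}$ and $w=K^{-1+(\kappa-\theta_1)/s}$. Then $1/K<w<1$ and $Kw^sK^{\theta_1}=\lambda$.

For $j\ge j_0$, with $j_0$ large, put $q_j=K^{-2sj}$ and $p_j=e^{-\sqrt j}$. The $j$th chain of layers consists of a set $\Lambda_{j,0}$ with $\lceil1/q_j\rceil$ elements and the sets $\Lambda_{j,i+1}=\Lambda_{j,i}^K$, $0\le i<j$. We list the layers by increasing $jK^i$. Define
$$(A_rx)(e_1,\dots,e_K)=w\,x(e_r),$$
and let $A_rx$ vanish on every $\Lambda_{j,0}$. Then $L^*=\lambda$.

Lagrange interpolation at $0,1/m,\dots,1$ gives numbers $c_i(q)=O(q)$ with
$$q^l=\sum_{i=1}^mc_i(q)(i/m)^l,\qquad1\le l\le m.$$
Let $Q_j$ equal $q_j$ with probability $p_j$, and $i/m$ with probability $p_jc_i(q_j)^-$. Let $Q_j'$ equal $i/m$ with probability $p_jc_i(q_j)^+$. Both are zero otherwise. Their first $m$ moments agree, and
$$\mathbf P(Q_j\ne0)=O(p_j),\qquad\mathbf P(Q_j'\ne0)=O(q_j).$$

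Given $Q_j$, let $V_j$ have independent entries on $\Lambda_{j,0}$, each equal to $1/j$ with probability $Q_j$ and zero otherwise. Define $V_j'$ in the same way from $Q_j'$. Take these vectors independent, and put $\tilde b=\sum_jV_j$ and $b=\sum_jV_j'$. Both sums are almost surely finite. Mixed moments of $V_j$ of order at most $m$ are linear in the first $m$ moments of $Q_j$. Hence $b$ and $\tilde b$ have the same mixed moments up to order $m$.

Let $A_v$ be the product of the operators along the word $v$. With independent copies $b_v$ and $\tilde b_v$, set
$$X=\sum_vA_vb_v,\qquad X_n=\sum_{|v|\ne n}A_vb_v+\sum_{|v|=n}A_v\tilde b_v.$$
Only words with $|v|\le j$ contribute to the $j$th chain. There $X$ is nonzero with probability $O(K^jq_j)$, and its $L_s$-norm is $O(K^jq_j^{1/s})=O(K^{-j})$. So $X$ and $X_n$ are almost surely finitely supported and have finite $s$th moments.

The law of $X$ is a fixed point, and $(X_n)$ satisfies (1). All these processes have the same mixed moments up to order $m$. By truncating the support and using dominated convergence, the equality extends to all bounded multilinear forms of these orders. Thus (C1)–(C4) hold.

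With probability tending to one, the first sum in $X_n$ is confined to the chains $j\le n$. The second is confined to the layers $\Lambda_{j,n}$ with $j\le n^3$, because $K^n\sum_{j>n^3}p_j\to0$. All these layers satisfy $jK^i\le n^3K^n$, and $\log\#\Lambda_{j,i}=O(jK^i)$. Hence (C5) holds with $\log(1/r_n)=O(n^3K^n)$, and $R(n)\log^\theta(1/r_n)\to0$.

All terms are nonnegative, and the maxima of the summands $A_v\tilde b_v$ add up on $\Lambda_{n,n}$. Therefore
$$\mathbf E\|X_n\|\ge(Kw)^n\,\mathbf E\|V_n\|\ge(Kw)^n\frac{p_n}{2n}\to\infty.$$
An inequality of the form (12) holds here too, since its proof uses only Lemma 5. For $i\le n$ and any $t>0$,
$$\mathbf E\|X_i\|\le t+\mathbf P(\|X_i\|>t)^{1-1/s}a_n.$$
If $(\|X_n\|)$ were tight, these two inequalities would make $a_n$ bounded. So $(\|X_n\|)$ is not tight. ∎

## 4. Applications

The two limit laws below are known. They show which steps of [13] Theorem 7 makes unnecessary.

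### 4.1. Donsker's theorem

Let $S^N$ be the scaled, linearly interpolated random walk with $N$ independent, identically distributed steps. Assume that the steps have mean zero, variance one and a finite moment of order $s\in(2,3]$.

Splitting time in half shows that $X_n=S^{2^n}$ satisfies (1) with $K=2$, $I_r^{(n)}=n-1$, $b^{(n)}=0$ and two fixed operators of norm $2^{-1/2}$ [13, Section 4.1]. With $\phi_1=0$ and $\phi_2(t,u)=\min(t,u)$, we have $\Delta_1(n)=0$ and $\Delta_2(n)\le2^{-n}$.

Theorem 7 applies with $N_n=2^n$ and $R(n)=2^{-\gamma n}$, for any $0<\gamma<s/2-1$. It produces a continuous limit $W$, which is Brownian motion by the multivariate central limit theorem. Scaling gives
$$\ell_s(S^N,W)\le\sqrt2\,\ell_s(S^{2^n},W)\to0\qquad(2^{n-1}<N\le2^n).$$
The argument needs neither the prior existence of Brownian motion nor the auxiliary Gaussian processes used in [13] to match covariances.

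### 4.2. Partial match queries

Let $C_n(t)$ be the cost of a partial match query at $t$ in a random quadtree on $n$ points, and put
$$X_n=n^{-\beta}(C_n-\mathbf EC_n),\qquad\beta=\frac{\sqrt{17}-3}2.$$
The uniform expansion of the mean in [5] gives (H1) and (H2) with $s=2$ and a polynomial rate $R(n)$; see [13, Section 4.2]. Condition (H3) holds because $X_n$ is centered. Condition (H4) holds with $N_n=n+2$, because $C_n$ is a step function with at most $n$ jumps.

Theorem 7 now gives the limit process in $\mathcal D[0,1]$ and convergence to it in $\ell_2$. No separate construction of the limit and no estimate for the gaps between jumps is required. The continuity of the limit, proved in [5], does not follow from Theorem 7.

## References

[1] Barbour, A. D. (1990). Stein's method for diffusion approximations. *Probab. Theory Related Fields* **84** 297–322.

[2] Barbour, A. D., Ross, N. and Zheng, G. (2024). Stein's method, smoothing and functional approximation. *Electron. J. Probab.* **29**. arXiv:2106.01564.

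[3] Bentkus, V. (1990). Smooth approximations of the norm and differentiable functions with bounded support in Banach space $\ell_\infty^k$. *Lith. Math. J.* **30** 223–230.

[4] Bentkus, V. and Rachkauskas, A. (1984). Estimates for the distance between sums of independent random elements in Banach spaces. *Teor. Veroyatn. Primen.* **29** 49–64.

[5] Broutin, N., Neininger, R. and Sulzbach, H. (2013). A limit process for partial match queries in random quadtrees and 2-d trees. *Ann. Appl. Probab.* **23** 2560–2603.

[6] Chernozhukov, V., Chetverikov, D. and Kato, K. (2015). Comparison and anti-concentration bounds for maxima of Gaussian random vectors. *Probab. Theory Related Fields* **162** 47–70.

[7] Drmota, M., Janson, S. and Neininger, R. (2008). A functional limit theorem for the profile of search trees. *Ann. Appl. Probab.* **18** 288–333.

[8] Eickmeyer, K. and Rüschendorf, L. (2007). A limit theorem for recursively defined processes in $L^p$. *Statist. Decisions* **25** 217–235.

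[9] Graf, S. and Luschgy, H. (2000). *Foundations of Quantization for Probability Distributions.* Lecture Notes in Math. **1730**. Springer.

[10] Janson, S. and Kaijser, S. (2015). Higher moments of Banach space valued random variables. *Mem. Amer. Math. Soc.* **238**.

[11] Knof, D. and Rösler, U. (2012). The analysis of Find and versions of it. *Discrete Math. Theor. Comput. Sci.* **14**.

[12] Neininger, R. and Rüschendorf, L. (2004). A general limit theorem for recursive algorithms and combinatorial structures. *Ann. Appl. Probab.* **14** 378–418.

[13] Neininger, R. and Sulzbach, H. (2015). On a functional contraction method. *Ann. Probab.* **43** 1777–1822. arXiv:1202.1370.

[14] Peccati, G. and Turchi, N. (2021). The discrepancy between min-max statistics of Gaussian and Gaussian-subordinated matrices. arXiv:2109.12137.

[15] Pestman, W. R. (1995). Measurability of linear operators in the Skorokhod topology. *Bull. Belg. Math. Soc. Simon Stevin* **2** 381–388.

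[16] Rachev, S. T. and Rüschendorf, L. (1995). Probability metrics and recursive algorithms. *Adv. in Appl. Probab.* **27** 770–799.

[17] Ragab, M. and Rösler, U. (2014). The Quicksort process. *Stochastic Process. Appl.* **124** 1036–1054.

[18] Rösler, U. (1991). A limit theorem for "Quicksort". *RAIRO Inform. Théor. Appl.* **25** 85–100.

[19] Rösler, U. (1992). A fixed point theorem for distributions. *Stochastic Process. Appl.* **42** 195–214.

[20] Sulzbach, H., Neininger, R. and Drmota, M. (2014). A Gaussian limit process for optimal FIND algorithms. *Electron. J. Probab.* **19**. arXiv:1307.5218.

[21] Zolotarev, V. M. (1976). Approximation of the distributions of sums of independent random variables with values in infinite-dimensional spaces. *Teor. Veroyatn. Primen.* **21** 741–758.
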